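\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\rw}{\mathit{rw}}
\newcommand{\wsn}{\mathit{wsn}}
\newcommand{\md}{\mathit{mod}}
\newcommand{\GF}{\mathrm{GF}(2)}
\newcommand{\MC}[1]{\textnormal{\textsc{MSO-MC}}_{#1}}

\title{Meta-Kernelization using a Single Reduction Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A modulator is a set of vertices whose removal leaves a graph from a prescribed class. Eiben, Ganian and Szeider showed that, for problems definable in Monadic Second Order (MSO) logic, a polynomial kernel in the size of a modulator yields a polynomial kernel in a more general parameter, the well-structure number, provided that the latter can be approximated. Their proof relies on an algorithm for rank-decompositions, on model checking for graphs of bounded rank-width, and on MSO games.

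We give a short proof which needs none of these and quotes no result beyond elementary linear algebra. The algorithm repeats one rule: replace a vertex set of constant size and small cut-rank by a smaller one taken from a finite table. The property which guarantees that the rule can be applied is itself MSO-definable, and so the rule preserves it.
\end{abstract}

\section{Introduction}

A kernelization compresses an instance, in polynomial time, to an equivalent one whose size depends only on a parameter. Meta-kernelization theorems provide such algorithms for whole families of problems, either in terms of the solution size~\cite{Meta} or in terms of the structure of the input~\cite{Sparse,GSS}. A common structural parameter is the size of a smallest \emph{modulator} to a graph class $\HH$; vertex covers and feedback vertex sets are examples.

Eiben, Ganian and Szeider~\cite{EGS} allowed the modulator to be large, as long as it consists of few pieces, each of which has bounded rank-width and is attached to the rest of the graph by a split. The least number of pieces is the \emph{well-structure number}. Their main theorem transfers polynomial kernels for MSO model checking from modulator size to this number, whenever suitable pieces can be found approximately.

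The proof in~\cite{EGS} replaces each piece, in one step, by a small graph of the same MSO type. To find that graph, it expresses types by formulas and evaluates them on the piece, which takes an algorithm for rank-decompositions~\cite{HO} and the model checking theorem for bounded rank-width~\cite{CMR,GH}. To justify the replacement, it uses a notion of similarity of modulators and a game argument from a companion paper~\cite{High}. The self-contained proof of the model checking theorem by Langer, Rossmanith and Sikdar~\cite{LRS} also starts from a given decomposition.

We instead shrink each piece a few vertices at a time, so that formulas are only ever evaluated on graphs of constant size. The obstacle is that a local replacement may increase the rank-width, and then there is no evident reason why a further replacement should be possible. We therefore discard rank-width at the outset and keep only one of its consequences, which we call \emph{divisibility}: every subset of small cut-rank, unless it has at most one vertex, splits into two smaller such subsets (Section~\ref{sec:wsm}). Divisibility supplies the next set to replace. It is also MSO-definable, so the lemma which shows that replacements preserve the answer shows that they preserve divisibility as well (Section~\ref{sec:shrink}). The main theorem follows in Section~\ref{sec:main}. Polynomial-time model checking on graphs of bounded rank-width comes out as a special case. The price is a larger exponent in the running time, which can be avoided if one does compute a decomposition.

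The ingredients have well-known origins. Deciding MSO properties by local reductions, without a decomposition, is due to Arnborg, Courcelle, Proskurowski and Seese~\cite{ACPS} in the setting of treewidth. Bodlaender and van Antwerpen-de Fluiter~\cite{BF} developed the method further, using rules which also preserve the width bound, and it underlies protrusion replacement~\cite{Meta}. For rank-width, the width bound can be defined in MSO logic with parity by means of excluded vertex-minors~\cite{CO}; divisibility is our elementary substitute for this. Lemma~\ref{lem:div} adapts the splitting step of the width approximation algorithms of Robertson and Seymour~\cite{RS} and Oum and Seymour~\cite{OS}. Lemma~\ref{lem:comp} is the standard Feferman--Vaught induction~\cite{FV} for the labeled join of~\cite{CK,GH}; compare the Myhill--Nerode approach of Ganian and Hlin\v{e}n\'y~\cite{GH}. We prove both lemmas in full. Our contribution is to use the splitting step as an MSO-definable invariant of the reduction.

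\section{Preliminaries}

Graphs are finite, simple and undirected. We write $G[X]$ for the subgraph induced by $X$, and $G-X$ for the subgraph induced by the remaining vertices.

\subsection{Rank-Width and Split-Modules}

Let $G=(V,E)$. For $P,Q\subseteq V$, let $M[P,Q]$ be the submatrix of the adjacency matrix over $\GF$ with rows $P$ and columns $Q$. The \emph{cut-rank} $\rho(Y)$ of $Y\subseteq V$ is the rank of $M[Y,V\setminus Y]$.

A \emph{rank-decomposition} of $G$ is a tree of maximum degree at most $3$ whose leaves are the vertices of $G$. Each tree edge separates the leaves into two sets, and the \emph{width} is the largest cut-rank of a set arising in this way. The \emph{rank-width} $\rw(G)$ is the least possible width, or $0$ if $|V|\le 1$. We root decompositions by subdividing an edge, so that every node has at most two children.

A set $X\subseteq V$ is a \emph{split-module} if $X=V$, or if $X$ lies within one connected component and all vertices of $X$ with a neighbor outside $X$ have the same neighbors outside $X$. We only need that split-modules satisfy $\rho(X)\le 1$ and that single vertices are split-modules.

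\subsection{Kernels}

A graph problem admits a \emph{bikernel of size} $f(G)$ if a polynomial-time algorithm maps every graph $G$ to an equivalent instance of some fixed parameterized problem, with length plus parameter at most $f(G)$. If the target is the original problem, this is a \emph{kernel}. As usual, polynomials used as bounds are nondecreasing. A set $X$ is a \emph{modulator} of $G$ to a class $\HH$ if $G-X\in\HH$, and $\md^\HH(G)$ is the least size of such a set.

\subsection{Monadic Second Order Logic on Graphs}

MSO formulas are built from adjacency, equality and membership using $\neg$, $\wedge$ and existential quantification over vertices and vertex sets. For a sentence $\varphi$, the problem $\MC{\varphi}$ asks whether a given graph satisfies $\varphi$.

Vertex variables can be simulated by singletons, which are the sets with exactly two subsets. Hence we may assume that all variables are set variables and that the atomic formulas are $Z\subseteq Z'$ and $E(Z,Z')$, the latter stating that some vertex of $Z$ is adjacent to some vertex of $Z'$.

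\section{Well-Structured Modulators and Divisible Sets}\label{sec:wsm}

Throughout, $c$ is a fixed positive integer and $r=3c+2$.

\begin{definition}[\cite{EGS}]
A \emph{$(k,c)$-well-structured modulator} of $G$ to $\HH$ is a family of at most $k$ pairwise disjoint split-modules, each inducing a graph of rank-width at most $c$, whose union is a modulator to $\HH$. The \emph{well-structure number} $\wsn_c^\HH(G)$ is the least $k$ for which such a family exists.
\end{definition}

The next definition records all that we need to know about the members of such a family.

\begin{definition}
A vertex set $Y$ is \emph{thin} if $\rho(Y)\le r$. A vertex set $X$ is \emph{divisible} if it is thin and every thin $Y\subseteq X$ with $|Y|\ge2$ can be partitioned into two nonempty thin sets.
\end{definition}

A set $Y$ is thin if and only if there are no $y_0,\dots,y_r\in Y$ and $z_0,\dots,z_r\notin Y$ whose adjacencies form one of the finitely many nonsingular $(r+1)\times(r+1)$ matrices over $\GF$. Thus thinness is MSO-definable, and there is an MSO formula $\delta(X)$ stating that $X$ is divisible.

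\begin{lemma}\label{lem:div}
If $\rho(X)\le1$ and $\rw(G[X])\le c$, then $X$ is divisible.
\end{lemma}

\begin{proof}
Clearly $X$ is thin. Let $Y\subseteq X$ be thin with $|Y|\ge2$. If $\rho(Y)<r$, we split off any one vertex, since removing a vertex raises the cut-rank by at most one.

So let $\rho(Y)=r$, and let $W\subseteq V\setminus Y$ index a column basis of $M[Y,V\setminus Y]$. As $\rho(X)\le1$, at most one of the $r$ vertices of $W$ lies outside $X$, and so $|W\cap X|\ge3c+1$. In a rooted rank-decomposition of $G[X]$ of width at most $c$, take a lowest node with more than $c$ vertices of $W$ below it. It is not a leaf, and it has at most $2c$ vertices of $W$ below it. Let $P$ be the set of leaves below this node and let $Q=X\setminus P$. Then $M[P,Q]$ has rank at most $c$, and each of $P,Q$ contains at least $c+1$ vertices of $W$.

Consider the matrix whose rank is $\rho(Y\cap P)$. Each of its columns is indexed either by a vertex of $Q$ or by a vertex outside $Y$, and in the second case it is a linear combination of the columns indexed by $W$. The column space is therefore spanned by the columns indexed by $Q$, which have rank at most $c$, together with those indexed by $W\setminus Q$. Hence
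\[
\rho(Y\cap P)\;\le\; c+|W\setminus Q|\;\le\; c+r-(c+1)\;<\;r .
\]
By symmetry, $\rho(Y\cap Q)<r$. Both sets are thin, and neither equals $Y$ because $\rho(Y)=r$. They form the required partition.
\end{proof}

\section{Shrinking Divisible Sets}\label{sec:shrink}

A \emph{labeled graph} is a graph in which every vertex $v$ carries a label $\ell(v)\in\GF^r$. The \emph{join} $A\otimes B$ of two labeled graphs is their disjoint union together with all edges $ab$ such that $a\in V(A)$, $b\in V(B)$ and the scalar product $\ell(a)\cdot\ell(b)$ is $1$. A matrix of rank at most $r$ is the product of a matrix with $r$ columns and a matrix with $r$ rows. Hence, given a thin set $Y$, Gaussian elimination finds labelings $A$ of $G[Y]$ and $B$ of $G-Y$ such that $G=A\otimes B$.

We first show that a formula sees only a bounded amount of information about one side of a join. Below, $\vec U$ and $\vec W$ are $m$-tuples of subsets of $V(A)$ and $V(B)$, respectively, and their union is taken componentwise.

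\begin{lemma}\label{lem:comp}
For every MSO formula $\psi$ with free variables among $Z_1,\dots,Z_m$, there is a computable function $s_\psi$ with finite range such that whether $A\otimes B\models\psi(\vec U\cup\vec W)$ depends only on $s_\psi(A,\vec U)$ and on $(B,\vec W)$.
\end{lemma}

\begin{proof}
We use induction on $\psi$. For $Z_i\subseteq Z_j$, the function records whether $U_i\subseteq U_j$. For $E(Z_i,Z_j)$, it records whether $A\models E(U_i,U_j)$, together with the label sets $\ell(U_i)$ and $\ell(U_j)$, which determine whether a suitable edge runs between $A$ and $B$. Next, let $s_{\neg\psi}=s_\psi$ and $s_{\psi\wedge\chi}=(s_\psi,s_\chi)$. Finally, let
\[
s_{\exists Z\psi}(A,\vec U)=\{\,s_\psi(A,\vec U,U) \mid U\subseteq V(A)\,\}.
\]
This suffices because choosing $Z$ means choosing a set $U\subseteq V(A)$ and a set $W\subseteq V(B)$ independently, and by induction $U$ matters only through $s_\psi(A,\vec U,U)$. In every case the range is finite.
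\end{proof}

We now apply this to the given sentence and to $\delta$ at the same time.

\begin{lemma}\label{lem:shrink}
For every MSO sentence $\varphi$ there are a constant $N$ and a polynomial-time algorithm which, given a graph $G$ and pairwise disjoint divisible sets $X_1,\dots,X_t$, computes a graph $G'$ and sets $X'_1,\dots,X'_t$ of at most $N$ vertices each such that
\[
G'-\textstyle\bigcup_i X'_i=G-\bigcup_i X_i
\qquad\text{and}\qquad
G'\models\varphi\iff G\models\varphi .
\]
\end{lemma}

\begin{proof}
Define the \emph{signature} of a labeled graph $A$ to be
\[
\bigl(s_\varphi(A),\; s_\delta(A,\emptyset),\; s_\delta(A,V(A))\bigr).
\]
Only finitely many signatures occur. Fix a table containing one labeled graph for each of them, and let $N\ge1$ bound the number of vertices of every graph in the table. The algorithm applies the following rule as long as some $X_i$ has more than $N$ vertices.

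\begin{quote}
\textbf{Rule.} By exhaustive search, find a thin set $Y\subseteq X_i$ with $N<|Y|\le2N$, and write $G=A\otimes B$ with $V(A)=Y$. Let $A'$ be a fresh copy of the table entry with the same signature as $A$. Replace $G$ by $A'\otimes B$ and $X_i$ by $V(A')\cup(X_i\setminus Y)$.
\end{quote}

If $X_i$ is divisible, then such a set $Y$ exists. Indeed, $X_i$ is thin, so it contains an inclusion-minimal thin set with more than $N$ vertices. That set splits into two smaller thin sets, and by minimality each of them has at most $N$ vertices.

By Lemma~\ref{lem:comp}, the three entries of the signature ensure, in this order, that the rule preserves the truth of $\varphi$, the divisibility of every $X_j$ with $j\ne i$ (these sets avoid $Y$), and the divisibility of $X_i$ (which contains $Y$). The sets remain disjoint, and the graph outside their union lies in $B$ and is unchanged.

Each application takes polynomial time because $N$ is a constant, and it decreases the number of vertices. So after at most $|V(G)|$ applications, every $X_i$ has at most $N$ vertices.
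\end{proof}

\section{Kernels from Well-Structured Modulators}\label{sec:main}

We can now prove the main theorem of~\cite{EGS}.

\begin{theorem}\label{thm:main}
Let $p,q$ be polynomials, let $\varphi$ be an MSO sentence and let $\HH$ be any graph class. Suppose that
\begin{enumerate}
\item $\MC{\varphi}$ admits a (bi)kernel of size $p(\md^\HH(G))$, and
\item a $(q(\wsn_c^\HH(G)),c)$-well-structured modulator of $G$ to $\HH$ can be found in polynomial time.
\end{enumerate}
Then $\MC{\varphi}$ admits a (bi)kernel of size $p(N\cdot q(k))=\bigoh(p(q(k)))$, where $k=\wsn_c^\HH(G)$ and $N$ depends only on $\varphi$ and $c$.
\end{theorem}

\begin{proof}
Condition~2 provides a well-structured modulator $X_1,\dots,X_t$ with $t\le q(k)$. Its members are divisible by Lemma~\ref{lem:div}. Lemma~\ref{lem:shrink} then yields an equivalent instance $G'$ in which $\bigcup_i X'_i$ is a modulator to $\HH$ with at most $N\cdot q(k)$ vertices. We run the algorithm of Condition~1 on $G'$ and obtain an equivalent instance of size at most $p(N\cdot q(k))$. In the case of a kernel, the new parameter of the output is bounded too, since $\wsn_c^\HH\le\md^\HH$ for every graph.
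\end{proof}

We close the section with remarks on the size bound and on the running time. Neither is needed for the proof.

\paragraph{The constant factor.}
In~\cite{EGS} the size is written as $p(q(k))$, with the constant suppressed: the proof there also applies Condition~1 to a graph with a modulator of size $\bigoh(q(k))$. For bikernels the constant can be absorbed, whenever $p(q(k))\ge2$, by packing the output into a word over a larger alphabet and giving it parameter~$1$.

For kernels the constant cannot be dropped. Let $\HH$ consist of all graphs other than $K_1,K_2,\dots$, and let $\varphi_j$ state that the graph is complete and has at least $j\ge1$ vertices. Then $\md^\HH(K_n)=n$ and $\wsn_c^\HH(K_n)=1$, and Condition~2 holds with $q(k)=k$. Condition~1 holds with a polynomial $p$ independent of $j$: return a fixed no-instance if $G\in\HH$, and return $G$ otherwise. But any kernel for $K_j$ is a yes-instance and has at least $j$ vertices, so its size exceeds $p(q(1))$ when $j$ is large.

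\paragraph{The running time.}
On $n$-vertex graphs, the algorithm of Lemma~\ref{lem:shrink} takes time $n^{2N+\bigoh(1)}$ and has its table built in. The corresponding step of~\cite{EGS} takes cubic time. The same rule achieves this if we first compute a rank-decomposition of width at most $c$ of each $G[X_i]$, which for fixed $c$ takes time $\bigoh(n^3)$~\cite{HO}. The set of leaves below any node is a thin subset of $X_i$, and hence divisible. Process these sets bottom-up, replacing each by a smallest labeled graph with the same signature. Every set not yet processed contains or avoids the current one and therefore stays divisible. Each set has at most $2N$ vertices when its turn comes, so its replacement can be found by enumeration in constant time, without a table, and carried out in time $\bigoh(n)$.

\section{Conclusion}

The lifting theorem for well-structured modulators follows from one rank estimate, one induction on formulas and one reduction rule. Lemmas~\ref{lem:div} and~\ref{lem:shrink} with the single set $X_1=V(G)$ also show that $\MC{\varphi}$ is solvable in polynomial time on graphs of rank-width at most $c$.

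Two extensions need no further argument. First, pieces of cut-rank at most any constant $d$, a relaxation suggested in~\cite{EGS}, are handled by taking $r=3c+1+d$. Second, adding $s_\chi(A)$ to the signature makes the rule preserve any further MSO sentence $\chi$. Theorem~\ref{thm:main} therefore remains true when its conditions and its conclusion are all restricted to an MSO-definable class of inputs, such as the graphs of a given maximum degree.

\end{document}
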